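\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{{\bf Planar mixed graphs and sparse oriented cliques}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $(n,m)$-graph has arcs of $n$ colors and edges of $m$ colors, so that two vertices can be adjacent in $p=2n+m$ ways. Oriented graphs are the case $(n,m)=(1,0)$. Colorings of these graphs are defined through homomorphisms, and a central problem is to find how many colors planar graphs need. The known upper bounds are $5p^4$ and $Cp^3$ with $C$ above $10^{15}$, while the lower bound is about $p^3$.

We prove that $11q^3$ colors suffice for every prime power $q\ge\max\{p,11\}$. This improves both bounds for every $p\ge 8$ and settles the problem asymptotically within a factor of 11. The proof comes from rigidity theory. It also shows that every planar triangulation has an infinitesimally rigid realization on 11 fixed points of $\mathbb{R}^3$, where 76 points were known to suffice.

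We then determine, up to an additive $O(N)$, the least number of arcs in an oriented clique of order $N$ and in an oriented graph of order $N$ and diameter 2.
\end{abstract}

\section{Introduction and statement of results}

An \textit{$(n,m)$-graph} is obtained from a finite simple graph by turning each edge into either an arc with one of $n$ colors or an undirected edge with one of $m$ colors. An ordered pair of adjacent vertices therefore has one of
$$p=2n+m$$
\textit{adjacency types}. The $(1,0)$-graphs are the \textit{oriented graphs}, and the $(0,m)$-graphs are the $m$-edge-colored graphs.

A \textit{homomorphism} of $G$ to $H$ is a mapping $V(G)\to V(H)$ that sends every ordered pair of adjacent vertices to an adjacent pair of the same type. The \textit{$(n,m)$-chromatic number} $\chi_{n,m}(G)$ is the least order of an $(n,m)$-graph to which $G$ has a homomorphism. We write $\chi_{n,m}(\mathcal{P})$ for its maximum over all planar $(n,m)$-graphs. An \textit{$(n,m)$-clique} is an $(n,m)$-graph whose chromatic number equals its order, and a $(1,0)$-clique is called an \textit{oclique}.

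Planar ocliques have at most 15 vertices, and Nandy, Sen and Sopena~\cite{NSS} described the extremal ones. In general, the largest planar $(n,m)$-cliques have $\Theta(p^2)$ vertices~\cite{BDS}. The chromatic number is much less understood. The classical upper bound rests on Borodin's acyclic 5-color theorem~\cite{Bor}. It was proved for oriented graphs in~\cite{RS}, for edge-colored graphs in~\cite{AM}, and in full generality in~\cite{NR}.

\begin{theorem}[Ne\v set\v ril and Raspaud, 2000]\label{th NR}
$\chi_{n,m}(\mathcal{P})\le 5p^4$.
\end{theorem}

A counting argument~\cite{AM,NR} gives $\chi_{n,m}(\mathcal{P})\ge p^3$. Gu\'spiel and Gutowski~\cite{GG} showed that 3 is the right exponent.

\begin{theorem}[Gu\'spiel and Gutowski, 2017]\label{th GG}
$\chi_{0,m}(\mathcal{P})\le Cm^3$, where $C\approx 8.4\cdot 10^{15}$.
\end{theorem}

Taking a product with a proper 4-coloring extends this to all $(n,m)$, at the cost of a factor of 4. Because of the size of $C$, Theorem~\ref{th NR} remains the better bound until $p$ exceeds $10^{15}$. Our main result is the following.

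\begin{theorem}\label{th main}
Let $q\ge\max\{p,11\}$ be a prime power. There is an $(n,m)$-graph of order $11q^3$ to which every planar $(n,m)$-graph has a homomorphism. In particular, as $p\to\infty$,
$$p^3\le \chi_{n,m}(\mathcal{P})\le (11+o(1))\,p^3 .$$
\end{theorem}

For the least admissible $q$, we have $11q^3<5p^4$ whenever $p\ge8$. For $p\le 7$ the theorem gives nothing new. In particular, it does not improve the upper bound for oriented planar graphs.

The proof uses neither Borodin's theorem nor the Four Color Theorem. We color the vertices with polynomials, and deduce Theorem~\ref{th main} from an interpolation property of planar graphs.

\begin{theorem}\label{th interp}
Let $\F$ be a field and let $T\subseteq\F$ have 11 elements. Every planar graph $G$ has a proper coloring $t:V(G)\to T$ with the following property. Given any values $c(u,v)=-c(v,u)\in\F$ on the ordered pairs of adjacent vertices, there are polynomials $P_v\in\F[x]$ of degree at most 2, one for each vertex $v$, such that
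$$P_u(t(v))-P_v(t(u))=c(u,v)\qquad\text{for every edge } uv .$$
\end{theorem}

Over the real numbers, this is a statement about bar-and-joint frameworks. Gluck~\cite{Glu} proved that a planar triangulation whose vertices are placed generically in $\mathbb{R}^3$ is infinitesimally rigid. Adiprasito and Nevo~\cite{AN} discovered that a bounded number of locations is enough.

\begin{theorem}[Adiprasito and Nevo, 2020]
There is a set $A$ of 76 points of $\mathbb{R}^3$ such that every planar triangulation has an infinitesimally rigid realization with all its vertices in $A$.
\end{theorem}

We reduce the number of points and make them explicit.

\begin{theorem}\label{th rigid}
Let $A$ be any set of 11 points of the curve $\{(x,x^2,x^3):x\in\mathbb{R}\}$. Every planar triangulation has an infinitesimally rigid realization with all its vertices in $A$.
\end{theorem}

Our proof of Theorem~\ref{th interp} follows the strategy of~\cite{AN}: contract an edge, split the vertex again as in Whiteley~\cite{Whi}, and avoid the zeros of a determinant. There are two new ingredients. We work on a curve, where the determinant has at most four roots, and we move a neighboring vertex when a split would be degenerate. Our linear system is a case of Kalai's hyperconnectivity~\cite{Kal}, and its relation with rigidity on this curve was studied by Crespo Ruiz and Santos~\cite{CS}.

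\medskip

Our last result concerns a problem recalled in~\cite{NSS}. An oriented graph is an oclique exactly when every two of its vertices are joined by a directed path of length at most 2 in at least one direction. It has \textit{diameter 2} when such paths exist in both directions. Let $f(N)$ and $F(N)$ be the least numbers of arcs in an oclique of order $N$ and in an oriented graph of order $N$ and diameter 2, respectively. All logarithms are in base 2.

The study of $F$ goes back to Erd\H os, R\'enyi and S\'os~\cite{ERS} and to Katona and Szemer\'edi~\cite{KS}. F\"uredi, Horak, Pareek and Zhu~\cite{FHPZ}, and independently Kostochka, \L uczak, Simonyi and Sopena~\cite{KLSS}, proved that $f(N)=(1+o(1))N\log N$. The same estimate holds for $F$, see Bollob\'as and Scott~\cite{BS}. The lower bounds that we know of leave a gap of order at least $N\log\log N$. We determine the second term of both functions.

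\begin{theorem}\label{th cliques}\mbox{}
\begin{enumerate}[{\rm (a)}]
\item $N\log N-11N\le f(N)\le N\log N-0.3N$ for all $N\ge 6$.
\item $F(N)=N\log N+\frac12N\log\log N+O(N)$.
\end{enumerate}
\end{theorem}

Section~\ref{sec prelim} introduces stresses and the operations that we perform on colorings. Theorem~\ref{th interp} is proved in Section~\ref{sec interp}, Theorems~\ref{th main} and~\ref{th rigid} in Section~\ref{sec main}, and Theorem~\ref{th cliques} in Section~\ref{sec cliques}. Section~\ref{sec conclusion} lists some open questions.

\section{Preliminaries}\label{sec prelim}

Fix a field $\F$ and a set $T\subseteq\F$ of 11 elements. A \textit{triangulation} is a simple plane graph all of whose faces are triangles. In a triangulation with at least four vertices, the faces around a vertex $u$ define a cycle through all its neighbors, called the \textit{link} of $u$.

If the ends of an edge $uv$ of such a triangulation $G$ have exactly two common neighbors, we call $uv$ \textit{contractible} and call these two neighbors its \textit{apexes}. The graph $G/uv$ is then obtained by deleting $u$ and joining $v$ to each other neighbor of $u$ to which it is not yet adjacent. It is again a triangulation. Each apex has one neighbor fewer in $G/uv$ than in $G$.

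Let $t:V(G)\to\F$ be any mapping. A \textit{stress} for $t$ is an assignment of values $\omega(u,v)=-\omega(v,u)\in\F$ to the ordered pairs of adjacent vertices such that every vertex $u$ is in \textit{equilibrium}, that is,
$$\sum_{v\in N(u)}\omega(u,v)\,t(v)^j=0\qquad\text{for } j=0,1,2 .$$
We say that $t$ is \textit{stress-free} if its only stress is zero. A \textit{good coloring} is a stress-free proper coloring with values in $T$.

Consider the expressions $P_u(t(v))-P_v(t(u))$, one for each edge, as linear forms in the coefficients of the polynomials. Their combination with coefficients $\omega(u,v)$ equals
$$\sum_u\sum_{v\in N(u)}\omega(u,v)P_u(t(v)),$$
and this vanishes identically exactly when $\omega$ is a stress. Hence $t$ is stress-free if and only if these forms are linearly independent. Theorem~\ref{th interp} thus says that every planar graph has a good coloring.

\begin{lemma}\label{lem move}
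Let $t:V(G)\to\F$ be stress-free, and let $u$ be a vertex of degree $d$ whose neighbors receive at least three different values. There are at most $2(d-3)$ elements $s\in\F$ such that changing $t(u)$ to $s$ gives a mapping that is not stress-free.
\end{lemma}

\begin{proof}
Equilibrium at $u$ says that the vector $(\omega(u,v))_{v\in N(u)}$ lies in a certain subspace $\Lambda$, which does not depend on $s$. Since the neighbors of $u$ receive three different values, the three equations defining $\Lambda$ are independent, and $\dim\Lambda=d-3$.

Take as unknowns the $d-3$ coordinates of this vector in a fixed basis of $\Lambda$, together with one value of $\omega$ for each edge not incident with $u$. The equilibrium conditions at the other vertices form a homogeneous linear system with a matrix $M(s)$. The entries of its first $d-3$ columns are polynomials in $s$ of degree at most 2, and its other columns are constant.

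The columns of $M(t(u))$ are independent. Therefore some minor using all the columns of $M(s)$ is a nonzero polynomial in $s$, of degree at most $2(d-3)$. Every $s$ that is not a root of this polynomial gives a stress-free mapping.
\end{proof}

\begin{lemma}\label{lem split}
Let $uv$ be a contractible edge of a triangulation $G$, with apexes $a$ and $b$, and suppose that $u$ has degree at most 5. Every good coloring $t$ of $G/uv$ with $t(a)\ne t(b)$ extends to a good coloring of $G$.
\end{lemma}

\begin{proof}
First put $t(u)=t(v)$. We show that this improper coloring of $G$ is stress-free. Let $\omega$ be a stress, extended by zero to non-adjacent pairs. On $G/uv$, put $\omega'(v,x)=\omega(u,x)+\omega(v,x)$ for the edges at $v$, and $\omega'=\omega$ on the other edges.

Since $t(u)=t(v)$, every vertex $x\ne v$ is in equilibrium for $\omega'$. Equilibrium at $v$ follows by adding the equations at $u$ and $v$, in which the two terms coming from the edge $uv$ cancel. Hence $\omega'=0$.

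As $a$ and $b$ are the only common neighbors of $u$ and $v$, it follows that $\omega$ vanishes outside the five edges $uv$, $ua$, $ub$, $va$, $vb$. The values $t(v)$, $t(a)$, $t(b)$ are distinct, so equilibrium at $u$ forces $\omega$ to vanish on $uv$, $ua$ and $ub$. Then it also vanishes on $va$ and $vb$.

Now let $d\le5$ be the degree of $u$. Exclude the at most $d$ colors of its neighbors and the at most $2(d-3)$ values given by Lemma~\ref{lem move}. This excludes at most 9 elements of $T$. Recoloring $u$ with any other element of $T$ gives a good coloring of $G$.
\end{proof}

\begin{lemma}\label{lem recolor}
Let $t$ be a good coloring of a triangulation with at least four vertices. Let $a$ be a vertex of degree $d\le 5$, and let $X\subseteq T$ with $|X|\le 16-3d$. Then there is a good coloring that agrees with $t$ on all vertices other than $a$ and gives $a$ a color outside $X$.
\end{lemma}

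\begin{proof}
Suppose that the link of $a$ had only two colors. Direct this cycle, give the value 1 to each of its arcs and $-1$ to their reverses, and give the value 0 to all other pairs. The two neighbors of each vertex on the cycle have the same color, so this is a nonzero stress, a contradiction.

Hence Lemma~\ref{lem move} applies to $a$. The number of colors that we must avoid is at most $d+2(d-3)+|X|\le10$.
\end{proof}

\section{Proof of Theorem~\ref{th interp}}\label{sec interp}

A good coloring of a graph is good on every subgraph, since a stress can be extended by zero. It is therefore enough to consider triangulations. Every proper coloring of a triangle with values in $T$ is good.

Suppose that $G$ is a triangulation with no good coloring and with as few vertices as possible. Then $G$ has at least four vertices. An edge at a vertex of degree 3 is contractible and its apexes are adjacent, so Lemma~\ref{lem split} shows that $G$ has minimum degree at least 4.

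Among the triangles of $G$ that have a vertex in their interior, choose one, say $\Delta$, with the fewest such vertices. The outer triangle is a candidate. Let $H$ be the triangulation formed by $\Delta$ and its interior, and call the vertices of $H-V(\Delta)$ \textit{inner}.

By the choice of $\Delta$, every triangle through an inner vertex bounds a face. So the link of an inner vertex is an induced cycle, and every edge at an inner vertex is contractible.

Moreover, each vertex of $\Delta$ has degree at least 4 in $H$. Indeed, if one of them had degree 3 in $H$, then its inner neighbor would be adjacent to all three vertices of $\Delta$. That neighbor would lie in three faces covering the interior of $\Delta$, and so would have degree 3.

We call a vertex \textit{light} if it is inner and has degree 4 or 5.

\begin{lemma}\label{lem six}
No light vertex is adjacent to an inner vertex of degree at most 6. In particular, no two light vertices are adjacent.
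\end{lemma}

\begin{proof}
Suppose that a light vertex $u$ is adjacent to an inner vertex $a$ of degree at most 6. Let $v$ be a neighbor of $a$ on the link of $u$. Then $a$ is an apex of $uv$. Let $b$ be the other apex.

By minimality, $G/uv$ has a good coloring $t$. The degree of $a$ in $G/uv$ is at most 5, so by Lemma~\ref{lem recolor} we may assume that $t(a)\neq t(b)$. Lemma~\ref{lem split} now gives a good coloring of $G$, a contradiction.
\end{proof}

\begin{lemma}\label{lem seven}
An inner vertex of degree 7 has at most two light neighbors.
\end{lemma}

\begin{proof}
Suppose that an inner vertex $a$ of degree 7 has light neighbors $u_1,u_2,u_3$. Let $v_i$ be the clockwise successor of $u_i$ on the link of $a$, and let $b_i$ be the apex of $u_iv_i$ other than $a$. The vertices $v_1,v_2,v_3$ are distinct. By Lemma~\ref{lem six}, no $v_i$ or $b_i$ is light.

Put $G_0=G$ and $G_j=G_{j-1}/u_jv_j$ for $j=1,2,3$. We check that $u_jv_j$ is still contractible in $G_{j-1}$, with apexes $a$ and $b_j$.

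Contracting $u_iv_i$ only creates edges from $v_i$ to neighbors of $u_i$. Since light vertices are pairwise non-adjacent, this does not change the neighborhood of $u_j$ for $j>i$. Suppose that it creates an edge from $v_j$ to a neighbor of $u_j$. As $v_i\ne v_j$, this neighbor is $v_i$, and $v_j$ is a neighbor of $u_i$. Then $u_iv_iu_jv_j$ is a 4-cycle of $G$ on neighbors of $a$. This is impossible, because these neighbors induce a 7-cycle.

So $G_3$ is a triangulation in which $a$ has degree 4. By minimality it has a good coloring $t$. By Lemma~\ref{lem recolor} we may assume that $t(a)\notin\{t(b_1),t(b_2),t(b_3)\}$. Three applications of Lemma~\ref{lem split} extend $t$ to $G_2$, $G_1$ and $G_0$ in turn, a contradiction.
\end{proof}

Give each vertex $x$ of $H$ the charge $\deg_H(x)-6$. By Euler's formula the total charge is $-12$. Now let every light vertex take $1/2$ from each of its neighbors.

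By Lemma~\ref{lem six}, a light vertex gives nothing away, and a vertex of degree $d$ in $H$ has at most $d/2$ light neighbors. The final charges are as follows.
\begin{enumerate}[(i)]
\item A light vertex of degree $d$ has $d-6+d/2\ge0$.
\item An inner vertex of degree 6 has 0, by Lemma~\ref{lem six}.
\item An inner vertex of degree 7 has at least $1-2\cdot\frac12=0$, by Lemma~\ref{lem seven}.
\item An inner vertex of degree $d\ge8$ has at least $d-6-d/4\ge0$.
\item A vertex of $\Delta$, of degree $d\ge4$ in $H$, has at least $d-6-d/4\ge-3$.
\end{enumerate}
The total charge is thus at least $-9$, a contradiction. \hfill$\square$

\section{Proofs of Theorems~\ref{th main} and~\ref{th rigid}}\label{sec main}

\begin{proof}[Proof of Theorem~\ref{th main}]
Let $\F$ be the field with $q$ elements. Choose a set $T\subseteq\F$ of 11 elements and a linear order $\prec$ on $T$. Choose also an injection $\iota$ from the set of the $p$ adjacency types to $\F$.

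We define an $(n,m)$-graph $U$. Its vertices are the $11q^3$ pairs $(s,P)$, where $s\in T$ and $P\in\F[x]$ has degree at most 2. For $s\prec s'$, the ordered pair $((s,P),(s',P'))$ is adjacent with type $\tau$ if
$$P(s')-P'(s)=\iota(\tau).$$
There are no other adjacencies.

Let $G$ be a planar $(n,m)$-graph, and let $t$ be the coloring of its underlying graph given by Theorem~\ref{th interp}. For adjacent vertices $u,v$ with $t(u)\prec t(v)$, put $c(u,v)=\iota(\tau)$ and $c(v,u)=-\iota(\tau)$, where $\tau$ is the type of $(u,v)$. Let $P_v$, for $v\in V(G)$, be the corresponding polynomials. Then $v\mapsto(t(v),P_v)$ is a homomorphism of $G$ to $U$.

By the prime number theorem, we can take $q=(1+o(1))p$.

For completeness we recall the lower bound. A triangulation on $k$ vertices underlies $p^{3k-6}$ labeled $(n,m)$-graphs, and their disjoint union is planar. In a homomorphism of this union to an $(n,m)$-graph $W$, no two of them are mapped by the same function. Hence $|V(W)|^k\ge p^{3k-6}$. Letting $k$ tend to infinity gives $\chi_{n,m}(\mathcal{P})\ge p^3$.
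\end{proof}

\begin{proof}[Proof of Theorem~\ref{th rigid}]
Write $\gamma(x)=(x,x^2,x^3)$ and $A=\gamma(T)$. Let $G$ be a triangulation on $k$ vertices, and let $t$ be a good coloring of $G$ over $\mathbb{R}$ with values in $T$. Place each vertex $u$ at $\gamma(t(u))$.

To a velocity $z_u\in\mathbb{R}^3$ associate the polynomial
$$P_u(x)=\frac{z_u\cdot\bigl(\gamma(x)-\gamma(t(u))\bigr)}{x-t(u)} .$$
This is a linear bijection from $\mathbb{R}^3$ to the polynomials of degree at most 2. The row of the rigidity matrix indexed by the edge $uv$ is the linear form
$$(z_u-z_v)\cdot\bigl(\gamma(t(u))-\gamma(t(v))\bigr)=\bigl(t(u)-t(v)\bigr)\bigl(P_u(t(v))-P_v(t(u))\bigr).$$
Since $t$ is proper and stress-free, these $3k-6$ rows are independent. The realization is therefore infinitesimally rigid.
\end{proof}

\section{Proof of Theorem~\ref{th cliques}}\label{sec cliques}

We start with the upper bounds, which use the standard construction with a small set of dominating vertices.

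For (a), let $k=\lceil\log(N/5)\rceil$ and take a tournament on a set $K$ of $k$ vertices. Split the other vertices into at most $2^k$ groups of size at most 5. On a group of size 2 put an arc, and on a larger group put a directed cycle, so that each group is an oclique. Give the groups distinct subsets of $K$. Each vertex dominates the subset of its group and is dominated by the rest of $K$. The result is an oclique with at most $(k+1)N\le N\log N-0.3N$ arcs.

For (b), let $k$ be the least odd integer with $\binom{k}{(k-1)/2}\ge N$, so that $k=\log N+\frac12\log\log N+O(1)$. Take a regular tournament on a set $K$ of $k$ vertices; it has diameter 2. Give the other vertices $v$ distinct sets $A_v\subseteq K$ of size $(k-1)/2$, none of which is the out-neighborhood of a vertex in the tournament. Let $v$ dominate $A_v$ and be dominated by $K\setminus A_v$.

No $A_u$ is contained in another $A_v$, so there is a directed 2-path from $u$ to $v$. A vertex of $A_v$ has an out-neighbor in $K\setminus A_v$, because it has $(k-1)/2$ out-neighbors in $K$. A vertex of $K\setminus A_v$ has an in-neighbor in $A_v$, because $A_v$ is not its out-neighborhood. So the diameter is 2, and there are at most $kN$ arcs.

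\medskip

We turn to the lower bounds. Earlier proofs split the vertices into those of large and those of small degree at a single threshold. We use all dyadic thresholds and average over them.

Let $G$ be an oclique with $N\ge2$ vertices and $e$ arcs. Delete its vertices one at a time, always choosing a vertex of largest degree in the remaining graph. Let $d(v)$ be the degree of $v$ when it is deleted. These numbers do not increase during the process.

The \textit{level} $\ell(v)$ is the least integer $j\ge0$ with $d(v)\le2^j$. Let $L_j$ be the set of vertices of level at most $j$. It consists of the last vertices deleted, so $G[L_j]$ has maximum degree at most $2^j$ and has $\sum_{v\in L_j}d(v)$ arcs. For $v\in L_j$, let $h_j(v)$ be the number of neighbors of $v$ outside $L_j$.

The next lemma combines the weighting argument of Katona and Szemer\'edi~\cite{KS} with the usual random-order proof of Bollob\'as's inequality~\cite{Bol}.

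\begin{lemma}\label{lem kraft}
For every $j\ge0$,
$$\sum_{v\in L_j}2^{-h_j(v)}\le2^{2j+1}.$$
If $G$ has diameter 2, then moreover
$$\sum_{v\in L_j}\sqrt{h_j(v)+1}\;2^{-h_j(v)}\le2^{2j+1}.$$
\end{lemma}

\begin{proof}
Call a subset of $L_j$ \textit{close} if its vertices are pairwise at distance at most 2 in the underlying graph of $G[L_j]$. A close set has at most $4^j+1\le2^{2j+1}$ vertices.

Give the vertices outside $L_j$ independent uniform signs. Select $v\in L_j$ if all its in-neighbors outside $L_j$ are positive and all its out-neighbors outside $L_j$ are negative. This has probability $2^{-h_j(v)}$. No directed 2-path between two selected vertices has its middle vertex outside $L_j$, so the selected set is close. Taking expectations gives the first inequality.

For the second, order the vertices outside $L_j$ uniformly at random. Select $v\in L_j$ if all its out-neighbors outside $L_j$ precede all its in-neighbors outside $L_j$. With $h=h_j(v)$, this has probability at least $\binom{h}{\lfloor h/2\rfloor}^{-1}\ge\sqrt{h+1}\;2^{-h}$.

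Suppose that two selected vertices $u,v$ are joined by paths $u\to x\to v$ and $v\to y\to u$ with $x,y\notin L_j$. Then $x$ precedes $y$ and $y$ precedes $x$, which is absurd. So in one of the two directions there is a path of length at most 2 inside $G[L_j]$. The selected set is again close.
\end{proof}

Fix an integer $i\ge0$, write $x_+=\max\{x,0\}$, and put
$$g(v)=h_{\max\{i,\ell(v)\}}(v),\qquad w(v)=2i+2+3(\ell(v)-i)_+ .$$
Let $\E$ denote the average over the $N$ vertices, and let $\lambda=\log N$.

An arc counted by $g(v)$ joins $v$ to a vertex whose level exceeds both $i$ and $\ell(v)$. So it is counted only once, and it does not lie in $G[L_i]$. Hence
\begin{equation}\label{eq arcs}
e/N\ \ge\ \E g+\E\bigl[d\,\mathbf{1}_{\ell\le i}\bigr].
\end{equation}
Group the vertices according to $j=\max\{i,\ell(v)\}$. Lemma~\ref{lem kraft} gives
\begin{equation}\label{eq kraft}
\sum_v2^{-g(v)-w(v)}\le\sum_{j\ge i}2^{2j+1}\,2^{-2i-2-3(j-i)}=1 .
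\end{equation}
By Jensen's inequality,
\begin{equation}\label{eq weak}
\E g\ \ge\ \lambda-\E w .
\end{equation}

If $G$ has diameter 2, then~\eqref{eq kraft} also holds with each term multiplied by $\sqrt{g(v)+1}$. In that case Jensen's inequality gives
$$\E g\ge\lambda-\E w+\tfrac12\,\E\log(g+1).$$
For $x=(\lambda-g)_+$ we have $\lambda\le g+x\le(g+1)2^x$. Therefore
$$\log\lambda-\log(g+1)\le(\lambda-g)_+\le w+2^{\lambda-g-w}.$$
By~\eqref{eq kraft}, the last term has average at most 1. So, in the case of diameter 2,
\begin{equation}\label{eq strong}
\E g\ \ge\ \lambda+\tfrac12\log\lambda-\tfrac12-\tfrac32\,\E w .
\end{equation}

In general, put $\kappa=1$ and $D=\lambda-e/N$. In the case of diameter 2, put instead $\kappa=3/2$ and $D=\lambda+\frac12\log\lambda-\frac12-e/N$. Combining~\eqref{eq arcs} with~\eqref{eq weak} or~\eqref{eq strong}, we get, for every $i\ge0$,
\begin{equation}\label{eq all}
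D\ \le\ \kappa(2i+2)+\E\Bigl[3\kappa(\ell-i)_+-d\,\mathbf{1}_{\ell\le i}\Bigr].
\end{equation}

Now choose $i\ge3$ at random, with
$$\Pr(i\ge j)=6\kappa(j-3)2^{-j}\qquad\text{for } j\ge4 .$$
These numbers are non-increasing and at most $9/16$, so they define a distribution. Its mean is $3+3\kappa/2$.

For each vertex, the bracket in~\eqref{eq all} has non-positive mean over $i$. This is clear if $\ell\le3$. If $\ell\ge4$, then $d>2^{\ell-1}$, and so
$$d\cdot\Pr(i\ge\ell)\ \ge\ 3\kappa(\ell-3),$$
while $(\ell-i)_+\le\ell-3$ for every $i\ge3$.

Averaging~\eqref{eq all} over $i$ thus gives $D\le\kappa(8+3\kappa)$. For $\kappa=1$ this says that $e\ge N\log N-11N$. For $\kappa=3/2$ it gives
$$e\ge N\log N+\tfrac12N\log\log N-20N .$$
This completes the proof. \hfill$\square$

\section{Conclusion}\label{sec conclusion}

We have shown that, for large $p$, the chromatic number of planar $(n,m)$-graphs exceeds the counting bound $p^3$ by a factor of at most $11+o(1)$. We do not know whether any factor greater than 1 is needed.

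\begin{question}
Does $\chi_{n,m}(\mathcal{P})/p^3$ converge as $p\to\infty$? Is its lower limit greater than 1?
\end{question}

In Theorems~\ref{th interp} and~\ref{th rigid}, the number 11 cannot be replaced by 5. Indeed, two opposite vertices of the octahedron have four common neighbors. If they receive the same color, or the same location, then the eight edges at these two vertices carry a nonzero stress.

\begin{question}
What is the least number of locations that suffices to realize every planar triangulation rigidly? It lies between 6 and 11.
\end{question}

Our method needs a field with at least 11 elements, so the small cases call for other ideas. The most prominent of them is the oriented chromatic number of planar graphs. Finally, the linear terms of $f(N)$ and $F(N)$ remain to be found. We did not try to optimize the constants in Theorem~\ref{th cliques}.

\begin{thebibliography}{99}

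\bibitem{AN} K. Adiprasito and E. Nevo. Rigidity with few locations. \textit{Israel J. Math.} 240 (2020).

\bibitem{AM} N. Alon and T. H. Marshall. Homomorphisms of edge-colored graphs and Coxeter groups. \textit{J. Algebraic Combin.} 8 (1998).

\bibitem{BDS} J. Bensmail, C. Duffy and S. Sen. Analogues of cliques for $(m,n)$-colored mixed graphs. \textit{Graphs Combin.} 33 (2017). arXiv:1411.7376.

\bibitem{Bol} B. Bollob\'as. On generalized graphs. \textit{Acta Math. Acad. Sci. Hungar.} 16 (1965).

\bibitem{BS} B. Bollob\'as and A. Scott. Separating systems and oriented graphs of diameter two. \textit{J. Combin. Theory Ser. B} 97 (2007).

\bibitem{Bor} O. V. Borodin. On acyclic colorings of planar graphs. \textit{Discrete Math.} 25 (1979).

\bibitem{CS} L. Crespo Ruiz and F. Santos. Bar-and-joint rigidity on the moment curve coincides with cofactor rigidity on a conic. \textit{Combinatorial Theory} 3 (2023).

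\bibitem{ERS} P. Erd\H os, A. R\'enyi and V. T. S\'os. On a problem of graph theory. \textit{Studia Sci. Math. Hungar.} 1 (1966).

\bibitem{FHPZ} Z. F\"uredi, P. Horak, C. M. Pareek and X. Zhu. Minimal oriented graphs of diameter 2. \textit{Graphs Combin.} 14 (1998).

\bibitem{Glu} H. Gluck. Almost all simply connected closed surfaces are rigid. In \textit{Geometric Topology}, Lecture Notes in Math. 438, Springer, 1975.

\bibitem{GG} G. Gu\'spiel and G. Gutowski. Universal targets for homomorphisms of edge-colored graphs. \textit{J. Combin. Theory Ser. B} 127 (2017). arXiv:1508.06454.

\bibitem{Kal} G. Kalai. Hyperconnectivity of graphs. \textit{Graphs Combin.} 1 (1985).

\bibitem{KS} G. Katona and E. Szemer\'edi. On a problem of graph theory. \textit{Studia Sci. Math. Hungar.} 2 (1967).

\bibitem{KLSS} A. V. Kostochka, T. \L uczak, G. Simonyi and \'E. Sopena. On the minimum number of edges giving maximum oriented chromatic number. \textit{DIMACS Ser. Discrete Math. Theoret. Comput. Sci.} 49 (1999).

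\bibitem{NSS} A. Nandy, S. Sen and \'E. Sopena. Outerplanar and planar oriented cliques. arXiv:1411.7192 (2014).

\bibitem{NR} J. Ne\v set\v ril and A. Raspaud. Colored homomorphisms of colored mixed graphs. \textit{J. Combin. Theory Ser. B} 80 (2000).

\bibitem{RS} A. Raspaud and \'E. Sopena. Good and semi-strong colorings of oriented planar graphs. \textit{Inform. Process. Lett.} 51 (1994).

\bibitem{Whi} W. Whiteley. Vertex splitting in isostatic frameworks. \textit{Structural Topology} 16 (1990).

\end{thebibliography}

\end{document}
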